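\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\title{Thomson's Problem Has Exponentially Many Local Minima in High Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\startproof{\medskip\noindent{\bf Proof: }}
\def\endproof{$\spadesuit$\medskip}
\def\R{\mathbb R}
\def\F{\mathbb F}
\def\E{{\cal E}}
\def\T{{\cal T}}

\begin{document}
\maketitle

\begin{abstract}
Experiments suggest that the number of stable configurations of $N$ equal
charges on a sphere grows exponentially with $N$. We prove this when the
dimension may grow slowly with $N$. For every large $N$ there is some
$d=O(\log N\,(\log\log N)^2)$ such that the electrostatic energy of $\R^d$
has at least $2^{N/3}$ inequivalent local minima on the unit sphere.
When $d$ is a power of $2$ and $N\geq d^3$ is polynomial in $d$, we determine
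the logarithm of the number of local minima up to a factor $O((\log d)^4)$.
We also find factorially many local minima, in higher dimensions, for each
fixed power law, including $1/r$. The case of the $2$-sphere remains open.
\end{abstract}

\section{Introduction}

\subsection{The Counting Problem}

Consider $N$ distinct points $x_1,...,x_N$ on the unit sphere
$S^{d-1}\subset\R^d$. Their {\it Riesz energy\/} is
\begin{equation}
\E=\sum_{i<j}R_s(|x_i-x_j|),\qquad
R_s(r)={\rm sign}(s)\,r^{-s},\qquad R_0(r)=-\log r.
\end{equation}
The exponent $s=d-2$ gives the electrostatic, or {\it harmonic\/}, energy of
$\R^d$. For $d=3$, minimizing it is {\it Thomson's problem\/}.

Global minimizers are known only in special cases. The universally optimal
configurations of [{\bf CK}] account for many of these. For $5$ points on
$S^2$, Schwartz proved that the triangular bi-pyramid is optimal for $s=1,2$
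[{\bf S1}], then for all nonzero $s\in(-2,13]$ [{\bf S2}], and then up to a
phase transition near $15.048$ [{\bf S3}]. Computer-assisted solutions of
Thomson's problem for $7$ and $8$ points appeared recently
[{\bf Sh}], [{\bf KLT}].

The usual explanation for the difficulty of larger cases is that the energy
has a huge number of local minima. Erber and Hockney [{\bf EH}] fitted their
counts on $S^2$ to the curve $0.382\exp(0.0497N)$. Later experiments
[{\bf CGS}], [{\bf Am}] also indicate exponential growth. The harmonic energy
in higher dimensions is studied in [{\bf BBCGKS}], where local minima are
usually found to be more numerous still. Stillinger and Weber [{\bf SW}] gave
a general heuristic for such growth: independent local rearrangements should
multiply.

Little has been proved. The paper [{\bf DM}] classifies the local minima of
the logarithmic energy when $N=d+2$. The paper [{\bf CS}] gives lower bounds
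for the number of critical points on the flat $2$-torus. We know of no earlier
exponential lower bound for the local minima of a Riesz energy on a sphere.

\subsection{Results}

Two configurations are {\it congruent\/} if they differ by an orthogonal map
and a relabeling. A {\it stable state\/} is a connected component of the
critical set of $\E$ which consists of local minimizers, taken up to
congruence. Let $\nu_s(N,d)$ be the number of stable states. Thus a continuous
family of local minimizers counts only once. Throughout, $c$ and $C$ are
positive absolute constants, which may change from line to line.

\begin{theorem}[Main]
\label{main}
Let $d$ be a sufficiently large power of $2$ and let $s\geq d/2$. Then
$$\nu_s(N,d)\geq 2^{N/3}\qquad\text{whenever}\qquad
d^3\leq N\leq\exp\big(cd/(\log d)^2\big).$$
\end{theorem}

Given $N$, we take the smallest power of $2$ that satisfies the last
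inequality. This gives the exponential law for the harmonic energy.

\begin{corollary}
For every large $N$ there is some $d\leq C\log N\,(\log\log N)^2$ such that
$\nu_{d-2}(N,d)\geq 2^{N/3}$.
\end{corollary}

The configuration space has dimension about $Nd$. The next result shows that
for smaller $N$ this is the correct exponent, up to logarithms.

\begin{theorem}
\label{sharp}
Let $d$ be a sufficiently large power of $2$ and let
$d^3\leq N\leq\exp(d^{1/20})$. Then
$$\frac{c\,Nd}{(\log d)^2\log N}\leq\log\nu_{d-2}(N,d)\leq C\,Nd\log N.$$
The lower bound holds for $\nu_s$ for every $s\geq d/2$.
\end{theorem}

A separate and simpler argument handles fixed exponents, such as those in
[{\bf S2}].

\begin{theorem}
\label{fixed}
Fix $s>-2$. Let $v$ be a sufficiently large power of $2$, and set $N=2v^2$
and $d=v(v-1)/2$. Then $\nu_s(N,d)\geq N^{N/5}$.
\end{theorem}

\subsection{Outline of the Paper}

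In \S 2 we define a {\it trap\/}, which is a small cluster of points protected
by a high energy barrier. We show that any collection of traps can be placed
on one sphere to make a stable state.

In \S 3 we build a configuration called the {\it scaffold\/} and state the
main technical result, the Rigidity Theorem. We prove that result in \S 4.

In \S 5 we show that scaffolds give exponentially many traps, and deduce the
Main Theorem.

In \S 6 we find a large supply of stable positions for extra points inside a
scaffold. Filling them proves Theorem \ref{sharp}.

In \S 7 we prove Theorem \ref{fixed}. No proof in the paper uses a computer.

\subsection{Discussion}

Our results do not settle the original question on $S^2$, or in any other
fixed dimension. The method needs room for many clusters which pass through
each other while barely interacting, and this limits $N$ to be at most
exponential in $d$. We make no claim about the basins of attraction of our
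states. Within these limits, the proof is a rigorous form of the heuristic in
[{\bf SW}], with interpenetrating clusters in place of separated regions.

Several ingredients are borrowed. Placing Hadamard matrices on the blocks of
a design goes back to [{\bf GS}]. The frames in \S 7 are the Steiner frames of
[{\bf GS}] and [{\bf FMT}]. The scaffold is a thinned version of the unbiased
bases in [{\bf WB}], with supports as in [{\bf D}]. Lemma \ref{columns} is a
variant of the argument in [{\bf AR}], and the sum-free set in \S 6 is of the
kind studied in [{\bf GDT}]. The closest geometric work concerns rigid
spherical codes: see [{\bf CJKT}], and also [{\bf Rig}], which uses many
orthonormal bases to build exponentially large jammed codes. For a soft
potential, rigidity is not enough. We need it in a quantitative form that
beats the destabilizing effect of the repulsion.

\section{Traps}

\subsection{Standard Tools}

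We use the following facts.
\begin{itemize}
\item {\bf Caps\/} [{\bf B}, Lemma 2.2]. For $0\leq t<1$, the cap
$x\cdot e\geq t$ in $S^{d-1}$ has normalized measure at most $e^{-dt^2/2}$.
\item {\bf Hoeffding\/} [{\bf H}]. A sum of $k$ variables in $[-1,1]$, either
independent or sampled without replacement, is more than $t$ from its mean
with probability at most $2e^{-t^2/2k}$.
\item {\bf Matrix Khintchine\/} [{\bf Tr}, Ch.~4]. For symmetric $D\times D$
matrices $M_i$ and independent random signs $\sigma_i$,
$${\mathbb E}\Big\|\sum\sigma_iM_i\Big\|\leq
\Big(2\,\Big\|\sum M_i^2\Big\|\log 2D\Big)^{1/2}.$$
\item {\bf Matrix Chernoff\/} [{\bf Tr}, Ch.~5]. If $0\preceq W_i\preceq I$
are independent $d\times d$ matrices and ${\mathbb E}\sum W_i\succeq\mu I$,
then $\sum W_i\succeq(\mu/2)I$ except with probability at most $de^{-\mu/8}$.
\item {\bf Milnor\/} [{\bf M}]. A subset of $\R^m$ defined by polynomial
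equations of degree at most $k$ has at most $(2k)^m$ components.
\end{itemize}
Also, by Sard's Theorem, $\E$ is constant on each component of its critical set.

\subsection{The Second Variation}

Set $f(t)=R_s(\sqrt{2-2t})$, so that $\E=\sum f(x_i\cdot x_j)$.
A {\it tangent field\/} $v$ on a configuration $X$ assigns a vector
$v_x\perp x$ to each $x\in X$. We write $|v|^2=\sum|v_x|^2$. Move each $x$
along the path $\sqrt{1-\epsilon^2|v_x|^2}\,x+\epsilon v_x$. The second
derivative of $\E$ at $\epsilon=0$ is
\begin{equation}
\label{hess}
Q(v)=\sum_{\{x,y\}}\Big(f''(t)D_{xy}^2+
f'(t)\big(2v_x\cdot v_y-t|v_x|^2-t|v_y|^2\big)\Big).
\end{equation}
Here $t=x\cdot y$ and $D_{xy}=x\cdot v_y+y\cdot v_x$.

From here through \S 6 we assume that $d$ is large and $s\geq d/2$. Then
$f,f',f''$ are positive and $\log f$ is convex. On $[0,1)$ we have
$f'\geq(s/2)f$ and $f''\geq(s/2)f'$. Hence, for $0\leq t\leq t'<1$,
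\begin{equation}
\label{steep}
f(t')\geq e^{s(t'-t)/2}f(t),\qquad f'(t')\geq e^{s(t'-t)/2}f'(t).
\end{equation}
If $0\leq t\leq1/4$ and $t'\leq t+3/s$, then
\begin{equation}
\label{derivs}
f^{(j)}(t')\leq Cs^jf(t),\qquad j=1,2,3.
\end{equation}

\begin{lemma}
\label{taylor}
Let $\Phi$ be a sum of at most $n^2$ terms $f(x\cdot y)$, whose inner products
at $X$ are at most $t\in[0,1/4]$. Let $Y$ be the time $1$ point of the path
determined by $v$, and suppose $|Y-X|\leq(ns)^{-4}$. If $\Phi$ has first
derivative $0$ and second derivative at least $f(t)|v|^2$ at the start of the
path, then
$$\Phi(Y)\geq\Phi(X)+\tfrac14f(t)|Y-X|^2.$$
\end{lemma}

\startproof
By Equation \ref{derivs}, the third derivative along the path is at most
$Cn^2s^3f(t)|v|^3$ in absolute value. Also $|v|\leq|Y-X|\leq1.1|v|$.
Now apply Taylor's Theorem.
\endproof

\subsection{The Assembly Lemma}

Define
\begin{equation}
t_*=2\sqrt{(\log N)/d}.
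\end{equation}
We always have $t_*\leq1/2$. A {\it trap\/} of size $n$ is a compact
$O(d)$-invariant set $\T$ of $n$-tuples of distinct points of $S^{d-1}$ such that
\begin{equation}
\label{trap}
\E(Y)>\min_{\T}\E+N^2f(t_*)\qquad\text{for all }Y\in\partial\T.
\end{equation}
The sphere itself is a trap of size $1$, with empty boundary.

\begin{lemma}[Assembly]
Let $\cal K$ be a product of traps whose sizes add up to $N$. The minimizers
of $\E$ on $\cal K$ contain a stable state. In any such minimizer, two points
from different factors have inner product at most $2t_*$.
\end{lemma}

\startproof
A minimizer exists by compactness and lower semicontinuity. Let $Y$ be the
part of it that comes from a factor $\T$. Let $I$ be the total interaction
between $Y$ and the remaining points.

Choose $Z\in\T$ of least energy and rotate it at random. A given point of $Z$
and a given remaining point have inner product above $t_*$ with probability
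at most $N^{-2}$. There are fewer than $N^2$ such pairs, so for some rotation
this never happens. Replacing $Y$ by this copy of $Z$ cannot lower the energy.
Therefore
$$\E(Y)+I\leq\min_{\T}\E+N^2f(t_*).$$
Since $I\geq0$, we have $Y\notin\partial\T$. Since $\E(Y)\geq\min_{\T}\E$,
each term of $I$ is at most $N^2f(t_*)$. By Equation \ref{steep}, the
corresponding inner product is at most $t_*+4(\log N)/s\leq2t_*$.

So all minimizers lie in the interior of $\cal K$, and they are local
minimizers of $\E$. The component of the critical set through one of them has
constant energy. Hence it misses $\partial\cal K$ and consists of minimizers.
\endproof

\begin{lemma}[Counting]
Let $\T_1,...,\T_J$ be traps of size $n$, with $2\leq n\leq N$, and let
$\theta\geq2t_*$. Suppose the following.
\begin{enumerate}
\item Each configuration in each $\T_i$ becomes a connected graph when we join
the points having inner product greater than $\theta$.
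\item No configuration in $\T_i$ is congruent to one in $\T_j$ when $i\neq j$.
\end{enumerate}
Then $\nu_s(N,d)\geq J^m/m!$, where $m=\lfloor N/n\rfloor$.
\end{lemma}

\startproof
Choose a multiset of $m$ traps, add $N-mn$ single points, and apply the
Assembly Lemma. In any minimizer, join the points having inner product greater
than $\theta$. The nontrivial components of this graph are the $m$ clusters,
and their congruence classes determine the multiset. There are at least
$J^m/m!$ multisets.
\endproof

\section{The Scaffold}

\subsection{Sites and Lines}

Let $d$ be a large power of $2$. Define powers of two $w,q$ and numbers
$\tau,n,\delta$ by
$$10^5\log d\leq w<2\cdot10^5\log d,\qquad q=d/w,$$
\begin{equation}
\tau=1/w,\qquad n=2wq^2,\qquad\delta=(ns)^{-4}.
\end{equation}
Let $F$ be the field with $q$ elements.

\begin{lemma}
\label{columns}
There is a set $A\subset F$ of size $w$ such that
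$$\Big|\sum_{a\in A-\{a_1,a_2\}}\chi\Big(\frac{a-a_1}{a-a_2}\Big)\Big|
\leq\frac{w-2}2,\qquad
\Big|\sum_{a\in A-\{a_1\}}\psi\Big(\frac1{a-a_1}\Big)\Big|\leq\frac{w-1}2$$
for all distinct $a_1,a_2\in A$, all nontrivial multiplicative characters
$\chi$, and all nontrivial additive characters $\psi$.
\end{lemma}

\startproof
Choose $w$ distinct elements in order, at random. Condition on the elements
in the positions playing the role of $a_1,a_2$, or of $a_1$ alone. The sum is
then a sample without replacement from a population of unit complex numbers
with total $-1$. Hoeffding's inequality, applied to the real and imaginary
parts, bounds each failure probability by $4e^{-w/50}$. There are at most
$2w^2q$ conditions.
\endproof

A {\it site\/} is an element of $A\times F$, and a {\it column\/} is a set
$\{a\}\times F$. There are $d$ sites, and we use them to index the standard
basis $\{e_p\}$ of $\R^d$. A {\it line\/} is the graph over $A$ of an affine
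function $F\to F$. The following facts are immediate.
\begin{itemize}
\item There are $q^2$ lines, and each site lies on $q$ of them.
\item Two sites in different columns lie on exactly one line. Two distinct
lines share at most one site. When they share one, we say they {\it meet\/}.
\item If $b\notin L$ then exactly $w-1$ lines through $b$ meet $L$.
\end{itemize}

\subsection{Definition of the Scaffold}

Label the columns by the elements of the group $\F_2^{\log_2w}$. Let $g_p$ be
the label of the column of $p$. A {\it flag\/} is a pair $(L,p)$ with
$p\in L$. Choose a sign $\sigma(L,p)$ for each flag. For each character $\chi$
of the label group define
\begin{equation}
h_{L,\chi}=\frac1{\sqrt w}\sum_{p\in L}\sigma(L,p)\chi(g_p)e_p.
\end{equation}
For fixed $L$ these vectors form an orthonormal basis $H_L$ of $\R^L$. Let $H$
be the union of the $H_L$. The {\it scaffold\/} is $X=H\cup-H$. It has $n$
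points, and distinct points have inner product $-1$, $0$ or $\pm\tau$.

A {\it contact\/} is a pair with inner product $\tau$. Two points form a
contact exactly when their lines meet and they have the same sign at the
common site. Each point has $w^2(q-1)$ contacts.

\begin{lemma}
\label{balanced}
$X$ is a critical point of $\E$, and its contact graph is connected.
\end{lemma}

\startproof
Let $p\in L$. By orthonormality, the $w$ vectors in $\pm H_L$ having sign
$\varepsilon$ at $p$ add up to $\varepsilon\sqrt w\,e_p$. So the contacts of
$x$ add up to $w(q-1)x$. The points at inner product $-\tau$ from $x$ are the
negatives of these, and the points orthogonal to $x$ cancel in pairs. Hence
the force on $x$ is radial.

The points having a given sign at a given site induce a connected graph. Given
two sites in different columns, each of the four sign patterns occurs on the
line through them. So these connected graphs all lie in one component.
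\endproof

\subsection{The Rigidity Theorem}

Call a tangent field {\it reduced\/} if $\sum_xv_x\cdot\Omega x=0$ for every
skew-symmetric matrix $\Omega$.

\begin{theorem}[Rigidity]
For at least $3/4$ of the choices of $\sigma$, every reduced tangent field
$v$ on $X$ satisfies
$$\sum_{\rm contacts}D_{xy}^2\geq cw|v|^2.$$
\end{theorem}

We call these choices of $\sigma$, and their scaffolds, {\it good\/}.

\section{Proof of the Rigidity Theorem}

\subsection{Splitting the Field}

For $h\in H$ write $v_{\pm h}=\pm u_h+z_h$. Then $|v|^2=2|u|^2+2|z|^2$. Each
pair $\{h,h'\}\subset H$ on meeting lines gives two contacts. Adding their
contributions, we get $\sum D_{xy}^2=2K_1+2K_2$, where
$$K_1=\sum_{\{h,h'\}}(h\cdot u_{h'}+h'\cdot u_h)^2,$$
$$K_2=\sum_{\{h,h'\}}\big(h\cdot z_{h'}+w(h\cdot h')\,h'\cdot z_h\big)^2.$$
Both sums run over the pairs on meeting lines, for which $w(h\cdot h')=\pm1$.
We bound $K_1$ and $K_2$ separately.

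\subsection{Motions that Preserve Antipodes}

\begin{lemma}
For every $\sigma$ and every reduced $v$ we have $K_1\geq cw|u|^2$.
\end{lemma}

\startproof
For $b\in L$ and any site $b'$ define
$U_L(b,b')=\sum_{h\in H_L}h(b)\,u_h(b')$. This is an orthogonal change of
coordinates. In these coordinates $2K_1=\sum_{b,b'}K(b,b')$, where
$$K(b,b')=\sum\big(U_L(b,b')+U_{L'}(b',b)\big)^2.$$
This sum runs over the meeting lines $L\ni b$ and $L'\ni b'$. We claim that
there is a skew-symmetric matrix $\Omega$ such that, for all $b,b'$,
\begin{equation}
\label{poincare}
\sum_{L\ni b}\big(U_L(b,b')-\Omega(b,b')\big)^2\leq\frac Cw\,K(b,b').
\end{equation}

When $b=b'$, any two lines through $b$ meet. Expanding the squares gives
$K(b,b)\geq2(q-2)\sum U_L(b,b)^2$, so we can take $\Omega(b,b)=0$.

When $b\neq b'$, form the bipartite graph which joins $L\ni b$ to $L'\ni b'$
if they meet. Give $L$ the value $U_L(b,b')$ and give $L'$ the value
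$-U_{L'}(b',b)$. Then $K(b,b')$ is the sum of the squared differences across
the edges. It suffices to find a constant $\Omega(b,b')$ such that the squared
deviations from it, on both sides, add up to at most $CK(b,b')/w$. This gives
Equation \ref{poincare} for $(b,b')$, and also for $(b',b)$ with
$\Omega(b',b)=-\Omega(b,b')$.

\medskip\noindent{\bf Case 1:}
Suppose $b=(a_1,y_1)$ and $b'=(a_1,y_2)$. Lines through these sites with
slopes $\xi$ and $\eta$ meet in column $a$ exactly when
$\xi-\eta=(y_2-y_1)/(a-a_1)$. So we have a bipartite Cayley graph of degree
$w-1$ on the additive group. Its singular values are the absolute values of
character sums. By Lemma \ref{columns} the nontrivial ones are at most half
the degree. Hence the Laplacian has spectral gap at least $(w-1)/2$, and we
take $\Omega(b,b')$ to be the mean value.

\medskip\noindent{\bf Case 2:}
Suppose $b$ and $b'$ lie in columns $a_1\neq a_2$, and let $L_0$ be the line
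through both. Write the lines through $b$ as $L_0+\xi(a-a_1)$ and those through
$b'$ as $L_0+\eta(a-a_2)$. For $\xi,\eta\neq0$ they meet in column $a$ exactly
when $\eta/\xi=(a-a_1)/(a-a_2)$. This is a bipartite Cayley graph of degree
$w-2$ on $F^*$, and its gap is at least $(w-2)/2$. Let $\Omega(b,b')$ be the
mean value on this subgraph. Each of the two copies of $L_0$ is joined to all
$q-1$ vertices of the subgraph on the opposite side. Averaging
$(\alpha+\beta)^2\leq2\alpha^2+2\beta^2$ over these edges shows that its
squared deviation is at most $CK(b,b')/q$. This proves the claim.

\medskip
Now sum Equation \ref{poincare} over $b,b'$. The left side becomes
$\sum_h|u_h-\Omega^Th|^2$. This is at least $|u|^2$, because $v$ is reduced.
\endproof

\subsection{Motions that Break Antipodes}

Define
$$\zeta_L(g,b)=\frac1{\sqrt w}\sum_\chi\chi(g)\,z_{h_{L,\chi}}(b).$$
This is again an orthogonal change of coordinates. Let $z_{\rm on}$ be the
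part of $z$ with $b\in L$, and let $z_{\rm off}$ be the part with $b\notin L$.

Expand the squares in $K_2$. A site on $L$ lies on $q-1$ lines that meet $L$,
and a site off $L$ lies on $w-1$ such lines. Hence
\begin{equation}
\label{K2}
K_2=(q-1)|z_{\rm on}|^2+(w-1)|z_{\rm off}|^2+
\sum_{L,L'}\ \sum_{b\in L,\,b'\in L'}Z_L(p,b,b')\,Z_{L'}(p,b',b).
\end{equation}
Here $(L,L')$ runs over ordered pairs of meeting lines, $p$ is their common
site, and
$$Z_L(p,b,b')=\sqrt w\sum_{h\in H_L}h(p)h(b)z_h(b')=
\sigma(L,p)\sigma(L,b)\,\zeta_L(g_p+g_b,b').$$
Call a term of the sum in Equation \ref{K2} {\it generic\/} if $b\neq p$ and
$b'\neq p$, and otherwise {\it special\/}.

\begin{lemma}
\label{generic}
For at least $3/4$ of the choices of $\sigma$, and for all $z$, the generic
terms add up to at least $-(w/4)|z_{\rm off}|^2$.
\end{lemma}

\startproof
The generic terms add up to $\zeta^TM\zeta$, where $M$ is the signed adjacency
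matrix of the following graph. The vertices are the triples $(L,g,b')$ with
$g\neq0$ and $b'\notin L$. There are at most $d^3$ of them. Such a vertex has
one edge for each $p\in L$ outside the column of $b'$. To describe it, let $L'$
be the line through $p$ and $b'$, and let $b\in L$ have label $g_p+g$. The edge
goes to $(L',g_p+g_{b'},b)$, and it has sign
$$\sigma(L,p)\,\sigma(L,b)\,\sigma(L',p)\,\sigma(L',b').$$
The graph has degree $w-1$, and each edge involves four distinct flags.

A given flag is involved in at most two edges at a given vertex. Indeed, if
the flag belongs to $L$ then it is $(L,p)$ or $(L,b)$, and either choice
determines $p$. Otherwise it belongs to $L'$, and then $p=L\cap L'$.

Choose $\sigma$ at random. Independently, choose a uniformly random set
$\Lambda$ of flags. Let $M_\Lambda$ keep only the edges having exactly one
flag in $\Lambda$. An edge is kept with probability $1/4$, so
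$M=4\,{\mathbb E}_\Lambda M_\Lambda$.

Fix $\Lambda$ and the signs outside it. Then
$M_\Lambda=\sum_{\phi\in\Lambda}\sigma(\phi)M_\phi$, with fixed symmetric
matrices $M_\phi$. Let $\Delta_\phi$ be the diagonal matrix which counts the
nonzero entries in each row of $M_\phi$. These counts are at most $2$, so the
Cauchy--Schwarz inequality gives $M_\phi^2\preceq2\Delta_\phi$. Also
$\sum\Delta_\phi\preceq wI$. The Matrix Khintchine inequality now gives
${\mathbb E}\|M_\Lambda\|\leq4\sqrt{w\log d}$.

Hence ${\mathbb E}\|M\|\leq16\sqrt{w\log d}$. By Markov's inequality, with
probability at least $3/4$ we have $\|M\|\leq64\sqrt{w\log d}\leq w/4$.
\endproof

\begin{lemma}
\label{special}
For every $\sigma$, the special terms add up to at least
$$-(1+q/4)|z_{\rm on}|^2-8|z_{\rm off}|^2.$$
\end{lemma}

\startproof
Set $m_L(b)=\zeta_L(0,b)$. The terms with $b=b'=p$ add up to
$$\sum_p\Big(\Big(\sum_{L\ni p}m_L(p)\Big)^2-\sum_{L\ni p}m_L(p)^2\Big)
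\geq-|z_{\rm on}|^2.$$

The remaining terms add up to twice the sum of those with $b'=p\neq b$. Fix
$b$. For $p$ outside the column of $b$, let $\theta_b(p)=Z_L(p,b,p)$, where $L$
is the line through $p$ and $b$. Set $\theta_b=0$ on the column of $b$. Let
$\mu_b(L')=m_{L'}(b)$ when $b\notin L'$, and let $\mu_b(L')=0$ otherwise. Let
$P$ be the incidence matrix between sites and lines. The sum we want is
$$2\sum_b\theta_b^TP\mu_b.$$

Let $P_0$ be obtained from $P$ by subtracting $1/q$ from each entry. Then
$P_0P_0^T=qI-J_0$, where $J_0\succeq0$ has entry $1$ for two sites in the same
column and $0$ otherwise. So $\|P_0\|\leq\sqrt q$.

We control the constant part of $P$ using $h\cdot z_h=0$. This condition gives
$\sum_{p\in L}Z_L(p,b,p)=0$, and therefore
$$\sum_p\theta_b(p)=-\sum_{L\ni b}m_L(b).$$
Set $\beta_b^2=\sum_{L\ni b}m_L(b)^2$. The entries of $\theta_b$ add up to at
most $\sqrt q\,\beta_b$ in absolute value, and those of $\mu_b$ add up to at
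most $q|\mu_b|$. Hence
$$|\theta_b^TP\mu_b|\leq\sqrt q\,(\beta_b+|\theta_b|)\,|\mu_b|.$$
Finally, $\sum_b(\beta_b^2+|\theta_b|^2)=|z_{\rm on}|^2$ and
$\sum_b|\mu_b|^2\leq|z_{\rm off}|^2$. So our sum has absolute value at most
$$2\sqrt{2q}\,|z_{\rm on}||z_{\rm off}|\leq(q/4)|z_{\rm on}|^2+8|z_{\rm off}|^2.$$
This completes the proof.
\endproof

Equation \ref{K2} and Lemmas \ref{generic} and \ref{special} give
$K_2\geq(w/2)|z|^2$ for at least $3/4$ of the choices of $\sigma$. Together
with the bound on $K_1$, this proves the Rigidity Theorem.

\section{Proof of the Main Theorem}

\subsection{The Energy Barrier}

Let $X$ be a good scaffold.

\begin{lemma}
$Q(v)\geq f(\tau)|v|^2$ for every reduced $v$.
\end{lemma}

\startproof
We estimate the parts of Equation \ref{hess}. By the Rigidity Theorem, the
terms involving $f''$ contribute at least $cw(s/2)f'(\tau)|v|^2$.

The contact graph is an edge-disjoint union of complete multipartite graphs,
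one for each site and sign. Each has parts of size $w$, so its least eigenvalue
is $-w$. Each point lies in $w$ of these graphs. Hence
$$\sum_{\rm contacts}2v_x\cdot v_y\geq-w^2|v|^2\geq-d|v|^2.$$
Counting contacts, we also have
$$\sum_{\rm contacts}\tau(|v_x|^2+|v_y|^2)=w(q-1)|v|^2\leq d|v|^2.$$

All other pairs have $t\leq0$, and their $f'$ terms contribute at least
$-2nf'(0)|v|^2$. Equation \ref{steep} gives
$f'(0)\leq e^{-q/4}f'(\tau)\leq f'(\tau)/n$. Altogether,
$$Q(v)\geq(cws-2d-2)f'(\tau)|v|^2.$$
The lemma follows because $s\geq d/2$ and $w$ is large.
\endproof

Let $Y=(y_x)$ be a configuration near the orbit $O(d)X$. The matrix
$\sum xx^T$ is a multiple of the identity. So the map $R\in O(d)$ which
minimizes $|Y-RX|$ is the orthogonal factor in the polar decomposition of the
invertible matrix $\sum y_xx^T$. In particular $R$ is unique, and it depends
continuously and equivariantly on $Y$. We call $R$ the {\it alignment\/} of $Y$.

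When $R=I$, the tangent field that carries $X$ to $Y$ is reduced. Lemmas
\ref{taylor} and \ref{balanced} now give
\begin{equation}
\label{barrier}
\E(Y)\geq\E(X)+\tfrac14f(\tau)|Y-RX|^2\qquad\text{when }|Y-RX|\leq\delta.
\end{equation}

\subsection{The End of the Proof}

Choose the constant in the Main Theorem so that $\log N\leq d/(64w^2)$. Then
$t_*\leq\tau/4$. Let $\T(X)$ be the set of configurations within $\delta$ of
$O(d)X$. By Equation \ref{steep},
$$f(\tau)/f(t_*)\geq e^{3s/(8w)}>4N^2\delta^{-2}.$$
The second inequality holds because $2\log N\leq s/(16w)$ and
$w\log(ns)=O((\log s)^2)$. So Equation \ref{barrier} shows that $\T(X)$ is a
trap.

We apply the Counting Lemma with $\theta=3\tau/4$. Condition 1 follows from
Lemma \ref{balanced}. The inner products of a configuration in $\T(X)$ are
within $3\delta$ of those of $X$, which are multiples of $\tau$. Rounding
recovers the Gram matrix of $X$. So Condition 2 holds if we use one good
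scaffold from each congruence class.

There are at least $\frac34\,2^{wq^2}$ good choices of $\sigma$. The set
$\pm H_L$ determines the signs on $L$ up to $2w$ possibilities. So there are
$2^{n/2-o(n)}$ distinct good scaffolds. An orthogonal map from $X$ to another
scaffold is determined by the images of $d$ independent points, and each image
is one of at most $q^22^w$ vectors. So a congruence class contains at most
$2^{O(d\log d)}=2^{o(n)}$ scaffolds. Hence we may take $J\geq2^{0.45n}$.

Since $N\geq d^3$, we have $mn\geq0.99N$. Also
$m!\leq N^m\leq e^{dm}=2^{o(n)m}$. Therefore $J^m/m!\geq2^{N/3}$. This proves
the Main Theorem.

\section{Filling the Holes}

\subsection{The Upper Bound}

Here we prove Theorem \ref{sharp}. When $s=d-2$, an even number, $f$ is a
rational function. Clear the denominators in the equations for a critical
point, and add one variable $y$ with $y\prod_{i<j}(1-x_i\cdot x_j)=1$. This
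presents the critical set as an algebraic set in $\R^{Nd+1}$, defined by
equations of degree at most $N^2$. Milnor's bound gives
$\nu_{d-2}(N,d)\leq(2N^2)^{Nd+1}$.

The rest of the chapter proves the lower bound. The idea is to add $n$ extra
points to a fixed scaffold. Each has nearly $d$ bits of freedom in its choice
of position, up to logarithmic factors.

\subsection{A Sum-Free Set}

Define the integer $\ell$ by
$$2^{13}w\log N\leq2^\ell<2^{14}w\log N.$$
Let $U$ and $U'$ be complementary $\ell$-dimensional subspaces of
$G_0=\F_2^{2\ell}$. Define
$$B_1=U-\{0\},\qquad B_2=U'-\{0\},\qquad B_3=U\cup U'.$$
The sum of any two of these three sets is the complement of the third, and
$B_3+B_3=G_0$. Let $G=G_0\oplus\F_2^2$, and place $B_1,B_2,B_3$ in the three
nonzero cosets of $G_0$. Their union $B$ satisfies
\begin{equation}
\label{cap}
B+B=\text{the complement of $B$ in $G$}.
\end{equation}
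Define
$$\rho=|B|/|G|,\qquad k=3\rho q,\qquad\gamma=2/\sqrt{wk}.$$
We have $2^{-\ell-1}\leq\rho\leq2^{-\ell}$. Since $\log N\leq d^{1/20}$, it
follows that
\begin{equation}
\label{sizes}
|G|\leq q^{1/9},\qquad 4t_*\leq\gamma\leq\tau/2,\qquad
k\geq\frac{cd}{(\log d)^2\log N}.
\end{equation}

\subsection{The Holes}

Fix three columns $a_1,a_2,a_3$. Multiply the $F$-coordinate in these columns
by $a_2+a_3$, $a_1+a_3$ and $a_1+a_2$ respectively, and call the results
$\xi_1,\xi_2,\xi_3$. Lines then correspond to the triples with
$\xi_1+\xi_2+\xi_3=0$. In any other column a line takes the value
$\alpha\xi_1+\beta\xi_2$. The constants $\alpha,\beta$ depend on the column.
They are distinct and nonzero, because any two columns determine the line.

Let $\pi:F\to G$ be an $\F_2$-linear map, with kernel $V$. Call $\pi$
{\it admissible\/} if it is onto and $\alpha V+\beta V=F$ for each of the other
columns.

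\begin{lemma}
At least half of all linear maps $\pi$ are admissible.
\end{lemma}

\startproof
A random $\pi$ fails to be onto with probability at most $|G|/q$. If
$\alpha V+\beta V\neq F$, there are nonzero functionals $\phi,\phi'$ on $G$
such that $\phi\pi(\xi/\alpha)=\phi'\pi(\xi/\beta)$ for all $\xi$. If
$\phi\neq\phi'$ then $\phi\pi$ and $\phi'\pi$ are independent and uniform, so
this has probability $1/q$. If $\phi=\phi'$ it forces $\phi\pi=0$, which again
has probability $1/q$. The total is at most $w|G|^2/q<1/2$.
\endproof

Given an admissible $\pi$, let $S$ be the set of sites in the three chosen
columns with $\pi(\xi_i)\in B$. Then $|S|=k$. By Equation \ref{cap}, no line
contains three sites of $S$. Call a line a {\it secant\/} if it contains two.
There are $3\rho^2q^2$ secants, and each site of $S$ lies on $2\rho q$ of them.

Every other site lies on at least $q/|G|^2$ secants. In the chosen columns
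this follows from Equation \ref{cap}, which gives at least $|V|=q/|G|$ secants.
In the other columns, let $(\xi_1,\xi_2)$ run through a coset of $V\times V$
lying over a point of $B\times B$. Then $\alpha\xi_1+\beta\xi_2$ takes each
value $|V|^2/q$ times.

A {\it hole\/} is a unit vector
$$y=\frac1{\sqrt k}\sum_{b\in S}\varepsilon_be_b,\qquad\varepsilon_b=\pm1.$$
Its inner products with $X$ lie in $\{0,\pm\gamma/2,\pm\gamma\}$. Define
$$X_y=\{x\in X:x\cdot y=\gamma\},\qquad W_y=\sum_{x\in X_y}xx^T.$$
Call $y$ {\it stiff\/} if $W_y\succeq q^{2/3}I$.

Let $L$ be the secant through $b,b'\in S$. On $\pm H_L$, the indicator function
of $X_y$ is
\begin{equation}
\label{indicator}
\tfrac14\big(1+\sqrt w\,\varepsilon_bx(b)\big)
\big(1+\sqrt w\,\varepsilon_{b'}x(b')\big).
\end{equation}
So $L$ contributes $w/2$ points to $X_y$, and they add up to
$(\sqrt w/2)(\varepsilon_be_b+\varepsilon_{b'}e_{b'})$. In particular, the
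points of $X_y$ add up to a multiple of $y$.

\begin{lemma}
\label{stiff}
Fix a hole $y$ and choose $\sigma$ at random. Then $y$ is stiff except with
probability at most $d\exp(-q^{3/4}/8)$.
\end{lemma}

\startproof
By Equation \ref{indicator}, the secant $L$ contributes
$$W_L=\tfrac12\sum_{h\in H_L}
\big(1+w\,\varepsilon_b\varepsilon_{b'}h(b)h(b')\big)hh^T$$
to $W_y$. These matrices are independent, and $0\preceq W_L\preceq I$.
Averaging over the signs on $L$ gives, for $v\in\R^d$,
$$v^T({\mathbb E}W_L)v=\tfrac12\sum_{p\in L-S}v(p)^2+
\tfrac12\big(\varepsilon_bv(b)+\varepsilon_{b'}v(b')\big)^2.$$
The secants form a complete tripartite graph on $S$ with parts of size
$\rho q$. It has degree $2\rho q$ and least eigenvalue $-\rho q$. So the last
terms add up to at least $(\rho q/2)\sum_{b\in S}v(b)^2$. Combining this with
the count of secants through the other sites, we get
$${\mathbb E}W_y\succeq\frac q{2|G|^2}\,I\succeq q^{3/4}I.$$
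Now apply the Matrix Chernoff inequality.
\endproof

A {\it random hole\/} comes from a uniformly random admissible $\pi$ and
independent random signs $\varepsilon_b$.

\begin{lemma}
\label{apart}
Two independent random holes have inner product at most $\gamma/2$, except
with probability $o(n^{-2})$.
\end{lemma}

\startproof
Let $2^j$ be the index of the image of $(\pi,\pi'):F\to G\times G$. If
$j\geq10$ then some $10$ independent functionals on $G\times G$ vanish on the
image. For unrestricted random maps this has probability at most
$|G|^{20}q^{-10}\leq q^{-7}$. Admissibility costs a factor of at most $4$.

If $j<10$ then $|S\cap S'|\leq3\cdot2^{10}\rho^2q$. The inner product is $1/k$
times a sum of $|S\cap S'|$ independent signs. By Hoeffding's inequality it
exceeds $\gamma/2$ with probability at most
$$2\exp\big(-1/(2^{11}w\rho)\big)\leq2N^{-4}.$$
Since $n^2\leq q^5$, both probabilities are $o(n^{-2})$.
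\endproof

Choose $\sigma$ and $n$ holes $y_1,...,y_n$ independently at random. By Lemmas
\ref{stiff} and \ref{apart}, with probability $1-o(1)$ all the holes are stiff
and their mutual inner products are at most $\gamma/2$. Hence we can fix a good
$\sigma$ for which this happens with probability at least $1/2$. When it does
happen, we call $Z=(X,y_1,...,y_n)$ a {\it filled scaffold\/}.

Each hole is chosen with probability at most $2^{-k}$, so there are at least
$2^{kn-1}$ filled scaffolds. A congruence between two of them preserves $X$,
because only points of $X$ have inner product $\tau$. At most $n^d$ orthogonal
maps preserve $X$. So the number of congruence classes is at least
\begin{equation}
\label{many}
\frac{2^{kn-1}}{n!\,n^d}\geq2^{kn/2}.
\end{equation}

\subsection{The Lower Bound}

Let $Z$ be a filled scaffold. Let $\T(Z)$ be the set of configurations
$Z'=(Y,y_1',...,y_n')$ such that
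$$\eta:=|Y-RX|\leq\delta,\qquad\eta_i:=|y_i'-Ry_i|\leq\delta\quad(1\leq i\leq n),$$
where $R$ is the alignment of $Y$.

\begin{lemma}
$\T(Z)$ is a trap.
\end{lemma}

\startproof
We may assume $R=I$. Define $\Phi_i(y')=\sum_{x\in X_{y_i}}f(x\cdot y')$ on the
sphere. The point $y_i$ is critical for $\Phi_i$, because $X_{y_i}$ adds up to a
multiple of $y_i$. We have $\gamma|X_{y_i}|\leq2\sqrt w\,q^{3/2}$. So the second
derivative in a unit tangent direction $v$ is
$$f''(\gamma)\,v^TW_{y_i}v-f'(\gamma)\,\gamma|X_{y_i}|\geq
f'(\gamma)\Big(\frac w4q^{5/3}-2\sqrt w\,q^{3/2}\Big)\geq f(\gamma).$$
Lemma \ref{taylor} gives
$\Phi_i(y_i')\geq\Phi_i(y_i)+\frac14f(\gamma)\eta_i^2$.

By Equation \ref{derivs}, moving $X$ to $Y$ changes each term of $\Phi_i(y_i')$
by at most $Csf(\gamma)\eta$. The pairs not counted in $\E(X)$ or in the
$\Phi_i$ have positive energy in $Z'$, and total energy at most
$2n^2f(\gamma/2)$ in $Z$. Using Equation \ref{barrier}, we get
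$$\E(Z')-\E(Z)\geq\tfrac14f(\tau)\eta^2+\tfrac14f(\gamma)\sum\eta_i^2
-Cn^2sf(\gamma)\eta-2n^2f(\gamma/2).$$
Since $\log f$ is convex and $\tau\geq2\gamma$, we have
$f(\gamma)^2\leq f(\gamma/2)f(\tau)$. Therefore
$$Cn^2sf(\gamma)\eta\leq\tfrac18f(\tau)\eta^2+2C^2n^4s^2f(\gamma/2).$$
On $\partial\T(Z)$, one of $\eta,\eta_1,...,\eta_n$ equals $\delta$. So there
$$\E(Z')-\E(Z)\geq\tfrac18f(\gamma)\delta^2-Cn^4s^2f(\gamma/2).$$

Finally, $\gamma\geq d^{-1/2}$, and so Equation \ref{steep} gives
$f(\gamma)/f(\gamma/2)\geq e^{\sqrt s/6}$. This exceeds any fixed power of $Nns$
when $d$ is large. Hence $\E(Z')-\E(Z)>N^2f(\gamma/2)\geq N^2f(t_*)$.
\endproof

We apply the Counting Lemma to these traps, which have size $2n$, with
$\theta=3\gamma/4$. Condition 1 holds because $X$ is connected by contacts and
each $X_{y_i}$ is nonempty.

Given a configuration in $\T(Z)$, we recognize the scaffold points as those
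having some inner product above $3\tau/4$. The three kinds of inner products in
$Z$ are multiples of $\tau$, $\gamma/2$ and $1/k$ respectively, so rounding
recovers the Gram matrix of $Z$. Thus Condition 2 holds if we use one filled
scaffold from each congruence class.

By Equation \ref{many} we may take $J\geq2^{kn/2}$. Also $m\geq N/(4n)$ and
$m!\leq N^m\leq2^{knm/4}$. Hence $\log\nu_s(N,d)\geq ckN$. Equation \ref{sizes}
finishes the proof of Theorem \ref{sharp}.

\section{Fixed Exponents}

\subsection{The Configurations}

Now fix $s>-2$. The derivatives of $f$ of every positive order are positive on
$[-1,1)$. Let $v=2^j$ and $r=v-1$. Index the coordinates of $\R^d$ by the edges
of the complete graph on $v$ vertices.

At each vertex $a$, label the $r$ incident edges bijectively by the nonzero
elements of $\F_2^j$. For each character $\chi$ of $\F_2^j$, form the unit
vector whose entry is $\chi(g)/\sqrt r$ on the edge at $a$ labeled $g$, and $0$
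on the edges not at $a$. These $v$ vectors form a regular simplex $\Sigma_a$,
with inner products $-1/r$. Let $H=\bigcup\Sigma_a$ and $X=H\cup-H$, so that
$|X|=N$.

Distinct vectors of $H$ have inner product $\pm1/r$. Moreover
\begin{equation}
\label{tight}
\sum_{h\in H}hh^T=\kappa I,\qquad\kappa=2v/r,\qquad(v^2-1)/r^2=\kappa-1.
\end{equation}

\begin{lemma}
\label{frame}
When $v$ is large, $X$ is a local minimizer of $\E$, and it is strict up to
orthogonal maps.
\end{lemma}

\startproof
A nearby configuration consists of pairs $\pm\sqrt{1-|z_h|^2}\,y_h+z_h$, where
$y_h$ is a unit vector near $h$ and $z_h\perp y_h$ is small. The energy
$\E(y,z)$ is even in $z$. Write $f=f_e+f_o$ as the sum of its even and odd parts.

Up to a constant, $\E(y,0)=4\sum f_e(y_h\cdot y_{h'})$, and $f_e(t)$ is an
increasing, strictly convex function of $t^2$. Among all choices of unit
vectors, $\sum(y_h\cdot y_{h'})^2$ is smallest when $\sum y_hy_h^T$ is a
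multiple of the identity. By Equation \ref{tight} and Jensen's inequality,
$\E(y,0)\geq\E(X)$. Equality forces all the inner products to be $\pm1/r$. For
$y$ near $H$, this means that $y$ has the same Gram matrix as $H$.

It remains to show that the Hessian in $z$ is positive definite at $X$. By
continuity and evenness we then have $\E(y,z)>\E(y,0)$ for all nearby $y$ and
all small $z\neq0$.

Apply Equation \ref{hess} to the field equal to $z_h$ at both $h$ and $-h$. Set
$t=1/r$ and use Equation \ref{tight}. We get
\begin{align*}
\tfrac14Q={}&\Big(f'(-1)+\kappa f_e''(t)-(\kappa-1)\frac{f_e'(t)}t\Big)|z|^2
+f_o'(t)\Big(\Big|\sum z_h\Big|^2-|z|^2\Big)\\
&+f_o''(t)\sum_{h\neq h'}{\rm sign}(h\cdot h')\,(h\cdot z_{h'})(h'\cdot z_h).
\end{align*}
The last sum has absolute value at most
$\sum(h'\cdot z_h)^2=\kappa|z|^2$. As $v\to\infty$ we have $t\to0$ and
$\kappa\to2$. Therefore
$$\tfrac14Q\geq\big(f'(-1)-f'(0)+f''(0)-o(1)\big)|z|^2.$$
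Since $f'$ is strictly convex, $f'(-1)-f'(0)+f''(0)>0$.
\endproof

\subsection{The Count}

By Lemma \ref{frame}, non-congruent sets $X$ give different stable states.
Given the set $X$, the labeling at $a$ is determined by the $j$ points of
$\pm\Sigma_a$ which correspond to a fixed basis of characters. So the number of
distinct sets $X$ is at least
$$\big(r!/(2v)^j\big)^v=N^{(1/4-o(1))N}.$$
Theorem \ref{fixed} now follows from the next lemma.

\begin{lemma}
At most $e^{O(N)}$ of these sets are congruent to a given one.
\end{lemma}

\startproof
Let $\Sigma\subset X$ be any set of $v$ points with mutual inner products
$-1/r$. These points add up to $0$. So a point of $X-\Sigma$ has inner product
$-1/r$ with at most half of them. Choose $i=\lceil\log_22N\rceil$ random points
of $\Sigma$. With positive probability, no point of $X-\Sigma$ has inner
product $-1/r$ with all of them. Thus $\Sigma$ is determined by $i$ of its
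points, and $X$ contains at most $N^i$ such simplices.

Suppose an orthogonal map $R$ carries another of our sets $X'$ to $X$. There
are at most $N^{iv}=e^{o(N)}$ possibilities for the images of the simplices
$\Sigma_a'$. The spans of $\Sigma_a'$ and $\Sigma_{a'}'$ intersect in the
coordinate axis of the edge $aa'$. So these images determine $R$ up to $2^d$
choices of sign, and $R$ determines $X'$.
\endproof

\section{References}

\setlength{\parindent}{0pt}
\setlength{\parskip}{6pt}

[{\bf Am}] P. Amore et al., {\it Exploring the energy landscape of the Thomson
problem: local minima and stationary states\/}, arXiv:2506.08398.

[{\bf AR}] N. Alon and Y. Roichman, {\it Random Cayley graphs and expanders\/},
Random Structures Algorithms {\bf 5} (1994) 271--284.

[{\bf B}] K. Ball, {\it An elementary introduction to modern convex geometry\/},
in Flavors of Geometry, Cambridge University Press (1997) 1--58.

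[{\bf BBCGKS}] B. Ballinger, G. Blekherman, H. Cohn, N. Giansiracusa, E. Kelly
and A. Sch\"urmann, {\it Experimental study of energy-minimizing point
configurations on spheres\/}, Experiment. Math. {\bf 18} (2009) 257--283.

[{\bf CGS}] M. Calef, W. Griffiths and A. Schulz, {\it Estimating the number of
stable configurations for the generalized Thomson problem\/}, J. Stat. Phys.
{\bf 160} (2015) 239--253.

[{\bf CJKT}] H. Cohn, Y. Jiao, A. Kumar and S. Torquato, {\it Rigidity of
spherical codes\/}, Geom. Topol. {\bf 15} (2011) 2235--2273.

[{\bf CK}] H. Cohn and A. Kumar, {\it Universally optimal distribution of points
on spheres\/}, J. Amer. Math. Soc. {\bf 20} (2007) 99--148.

[{\bf CS}] F. Cl\'ement and S. Steinerberger, {\it Many critical points for
discrete Riesz energy on ${\mathbb T}^2$\/}, arXiv:2512.23018.

[{\bf D}] R. DeVore, {\it Deterministic constructions of compressed sensing
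matrices\/}, J. Complexity {\bf 23} (2007) 918--925.

[{\bf DM}] P. Dragnev and O. Musin, {\it Log-optimal $(d+2)$-configurations in
$d$-dimensions\/}, arXiv:1909.09909.

[{\bf EH}] T. Erber and G. Hockney, {\it Comment on ``Method of constrained
global optimization''\/}, Phys. Rev. Lett. {\bf 74} (1995) 1482.

[{\bf FMT}] M. Fickus, D. Mixon and J. Tremain, {\it Steiner equiangular tight
frames\/}, Linear Algebra Appl. {\bf 436} (2012) 1014--1027.

[{\bf GDT}] E. Gabidulin, A. Davydov and L. Tombak, {\it Linear codes with
covering radius $2$ and other new covering codes\/}, IEEE Trans. Inform. Theory
{\bf 37} (1991) 219--224.

[{\bf GS}] J.-M. Goethals and J. J. Seidel, {\it Strongly regular graphs derived
from combinatorial designs\/}, Canad. J. Math. {\bf 22} (1970) 597--614.

[{\bf H}] W. Hoeffding, {\it Probability inequalities for sums of bounded random
variables\/}, J. Amer. Statist. Assoc. {\bf 58} (1963) 13--30.

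[{\bf KLT}] L. Kryvonos, L. Liehr and M. Taylor, {\it Energy minimization for
eight points on the sphere\/}, arXiv:2609.22077.

[{\bf M}] J. Milnor, {\it On the Betti numbers of real varieties\/}, Proc. Amer.
Math. Soc. {\bf 15} (1964) 275--280.

[{\bf Rig}] {\it Rigidity and infinitesimal rigidity of spherical codes\/},
arXiv:2612.21204.

[{\bf S1}] R. E. Schwartz, {\it The five-electron case of Thomson's problem\/},
Exp. Math. {\bf 22} (2013) 157--186.

[{\bf S2}] R. E. Schwartz, {\it The triangular bi-pyramid minimizes a range of
power law potentials\/}, arXiv:1512.04628.

[{\bf S3}] R. E. Schwartz, {\it Five point energy minimization: a synopsis\/},
Constr. Approx. {\bf 51} (2020) 537--564.

[{\bf Sh}] L. Shen, {\it On the seven-particle clusters of Lennard-Jones and
Thomson\/}, arXiv:2611.09925.

[{\bf SW}] F. Stillinger and T. Weber, {\it Hidden structure in liquids\/},
Phys. Rev. A {\bf 25} (1982) 978--989.

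[{\bf Tr}] J. Tropp, {\it An introduction to matrix concentration
inequalities\/}, Found. Trends Mach. Learn. {\bf 8} (2015) 1--230.

[{\bf WB}] P. Wocjan and T. Beth, {\it New construction of mutually unbiased
bases in square dimensions\/}, Quantum Inf. Comput. {\bf 5} (2005) 93--101.

\end{document}
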